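\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\begin{document}

\title[Many-particle limits of gliding edge dislocations]{Many-particle limits of gliding edge dislocations with singular interactions and one or two signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $n$ parallel edge dislocations that glide on fixed slip planes and interact through the unregularised stress field of linear elasticity. We study the limit $n\to\infty$ on arbitrary time intervals, without assuming any regularity of the limit.

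For two signs and linear drag we characterise the possible limits. The first Groma--Balogh equation always holds. The second one holds with the total density $\rho$ replaced by a mobile density between $\kappa^2/\rho$ and $\rho$, where $\kappa$ is the net density. Conversely, every bounded, compactly supported solution of this system is the limit of discrete evolutions with errors vanishing in every $L^p$. The two bounds are sharp for exact solutions as well.

For one sign we prove that the flow rule passes to the limit unchanged, even if walls form. This holds for general monotone laws, including the Arrhenius law and viscous laws with a Peierls threshold. The limit is unique as long as a regular solution exists.
\end{abstract}

\maketitle

\section{Introduction}

A metal deforms plastically because dislocations move through its lattice, so it should be possible to derive continuum plasticity from their equations of motion. The standard test case is a system of parallel edge dislocations in single slip. For this system Groma and Balogh \cite{GB} proposed the equations
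\begin{equation}\label{GB}
\partial_t\rho+\partial_x(\kappa\tau)=0,\qquad \partial_t\kappa+\partial_x(\rho\tau)=0,
\end{equation}
where $\rho$ and $\kappa$ are the sum and the difference of the densities of positive and negative dislocations, and $\tau$ is the shear stress.

Mora, Peletier and Scardia \cite{MPS} proved a many-particle limit with slip-plane confinement, for one sign and for evolutions defined by global minimisation. They left open the case of evolutions driven by the actual forces, and the case of two signs. Garroni, van Meurs, Peletier and Scardia \cite{GMPS} then derived \eqref{GB} for an interaction that is regularised on a slowly shrinking scale. They also showed that \eqref{GB} can fail if this scale shrinks fast, and asked how microscopic details such as dipoles affect the limit.

In this paper we work with the singular interaction itself. We show that the microstructure enters the limit through a single scalar field, which is absent when all dislocations have the same sign.

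\subsection{Setup}
The $i$-th dislocation has sign $s_i=\pm1$ and position $z_i(t)=(x_i(t),y_i)\in\R^2$, with $y_i$ constant. The interaction potential and the shear stress of a dislocation are
\[
V(z)=-\log|z|+\frac{x^2}{|z|^2},\qquad \sigma(z)=-\partial_xV(z)=\frac{x(x^2-y^2)}{|z|^4}.
\]
Given a bounded continuous load $f$ on $[0,T]\times\R^2$, the forces and the flow rule are
\begin{equation}\label{flow}
F_i=s_i\Big(f(t,z_i)+\frac1n\sum_{j\neq i}s_j\sigma(z_i-z_j)\Big),\qquad \dot x_i\in m(F_i).
\end{equation}
Here $m=\partial\psi^*$, and $\psi^*$ is the conjugate of an even, convex, superlinear function $\psi:\R\to[0,\infty)$ with $\psi(0)=0$. Thus $m$ is any odd maximal monotone graph whose domain and range are $\R$. Examples are linear drag $m(F)=F$, power laws, the Arrhenius law $m(F)=\sinh F$ discussed in \cite{MPS}, and the threshold law $m(F)=(|F|-1)_+\operatorname{sign}F$.

We write $\av a=\frac1n\sum_ia_i$ for the average over the dislocations. The residual
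\[
\mathcal R_n:=\int_0^T\av{\psi(\dot x)+\psi^*(F)-F\dot x}\,dt
\]
has a non-negative integrand, and it vanishes exactly on solutions of \eqref{flow}. For linear drag it equals $\frac12\int_0^T\av{|\dot x-F|^2}\,dt$.

\begin{defin}\label{def:adm}
A sequence of systems of $n\to\infty$ absolutely continuous trajectories is \emph{admissible} if there are constants $A,\Lambda,\omega>0$ such that
\begin{itemize}
\item[(A1)] $|z_i(0)|\le A$, and $\#\{i:y_i\in I\}\le\Lambda n|I|$ for every interval $I$ with $|I|\ge n^{-\omega}$;
\item[(A2)] $|z_i(t)-z_j(t)|\ge n^{-A}$ for all $t$ and $i\ne j$;
\item[(A3)] $\mathcal R_n\to0$.
\end{itemize}
\end{defin}

For solutions of \eqref{flow}, condition (A2) follows from a condition on the initial data (Lemma~\ref{lem:sep}). The empirical measures are
\[
\mu_n^\pm=\frac1n\sum_{s_i=\pm1}\delta_{z_i},\qquad \mu_n=\mu_n^++\mu_n^-,\qquad\kappa_n=\mu_n^+-\mu_n^-.
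\]
For their limits we use the same letters without the index $n$. We identify a curve $t\mapsto\mu(t)$ with the space-time measure $\mu(t)\,dt$, and call $P=d\kappa/d\mu\in[-1,1]$ the \emph{polarisation}.

The macroscopic stress $\tau=f+\sigma*\kappa$ is defined Lebesgue-a.e. Its product with a non-atomic $\kappa$ is the distribution
\begin{equation}\label{sym}
[\tau\kappa](\varphi)=\int\varphi f\,d\kappa+\frac12\int_0^T\!\!\iint\big(\varphi(t,z)-\varphi(t,z')\big)\sigma(z-z')\,d\kappa(t)(z)\,d\kappa(t)(z')\,dt .
\end{equation}

\subsection{Dislocations of two signs}
Our first main result is the following.

\begin{theorem}\label{th:two}
Let $m(F)=F$.
\begin{enumerate}
\item \textbf{Structure of the limits:} Every admissible sequence has a subsequence with $\mu_n^\pm(t)\weakto\mu^\pm(t)$ for all $t\in[0,T]$. There are $v^\pm\in L^2(\mu^\pm)$ such that
\begin{equation}\label{cont}
\partial_t\mu^\pm+\partial_x(v^\pm\mu^\pm)=0
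\end{equation}
and $v^+\mu^++v^-\mu^-=[\tau\kappa]$. On the singular part of $\mu$ we have $v^+=v^-$ wherever $|P|<1$. On the absolutely continuous part we have
\begin{equation}\label{theta}
v^\pm=\big(\pm\theta+(1-\theta)P\big)\tau\qquad\text{for a measurable function $\theta$ with }0\le\theta\le1 .
\end{equation}
\item \textbf{Converse:} Let $\mu^\pm$ be narrowly continuous curves of non-negative measures of total mass one, with densities in $L^\infty((0,T)\times\R^2)$ and compact support. If they satisfy \eqref{cont} and \eqref{theta} for some $\theta$, then they are the limit of an admissible sequence with $\int_0^T\av{|\dot x-F|^p}\,dt\to0$ for every $p<\infty$.
\item \textbf{Exact solutions:} For all rational $P_0\in(-1,1)$ and $\theta_0\in[0,1]$ there are $T>0$, a load $f$, and an admissible sequence of exact solutions of \eqref{flow} whose limit has density $1$, $\tau=1$, $P=P_0$ and $\theta=\theta_0$ on a non-empty open set.
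\end{enumerate}
\end{theorem}

When $\mu$ has a density $\rho$, equations \eqref{cont} and \eqref{theta} read
\begin{equation}\label{relaxed}
\partial_t\rho+\partial_x(\kappa\tau)=0,\qquad\partial_t\kappa+\partial_x(\rho_m\tau)=0,\qquad\frac{\kappa^2}{\rho}\le\rho_m\le\rho,
\end{equation}
with \emph{mobile density} $\rho_m=\theta\rho+(1-\theta)\kappa^2/\rho$. The value $\theta=1$ gives \eqref{GB}. For $\theta=0$ the two signs are locked together and move with their common velocity $P\tau$. In particular, the mobile density can be smaller than the geometrically necessary density $|\kappa|$.

The plastic strain rate in \eqref{relaxed} is
\[
\rho_m\tau=\rho\big[\tau-(1-\kappa^2/\rho^2)\tau_f\big],
\]
with a friction stress $\tau_f=(1-\theta)\tau$ between $0$ and $\tau$. This is the expression that Groma, Zaiser and Isp\'anovity \cite[Eq.~(40)]{GZI} obtained from a closure assumption on the pair correlations. Part (1) proves its form without any closure assumption. Part (2) shows that nothing more can be deduced by an argument that tolerates vanishing errors in the forces.

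\subsection{Dislocations of one sign}
For $P=1$ the field $\theta$ drops out of \eqref{theta}. Our second result is that in this case every flow rule is preserved, on the singular part of $\mu$ as well.

Let $\sigma_\delta$ be the smooth odd truncation of $\sigma$ defined in Section~\ref{sec:split}, and let $\mathcal E(\mu)=\frac12\iint V(z-z')\,d\mu\,d\mu$.

\begin{theorem}\label{th:one}
Consider an admissible sequence with all $s_i=1$, for an arbitrary $m$ as above.
\begin{enumerate}
\item \textbf{Convergence:} Along a subsequence, $\mu_n(t)\weakto\mu(t)$ for all $t\in[0,T]$. The stresses $f+\sigma_\delta*\mu$ converge weakly in $L^1(\mu)$ to a function $\tau$ as $\delta\to0$, and
\begin{equation}\label{limit1}
\partial_t\mu+\partial_x(v\mu)=0,\qquad v\in m(\tau)\quad\mu\text{-a.e.}
\end{equation}
\item \textbf{Energy balance:} We have $v,\,\tau v\in L^1(\mu)$ and, for every $t$,
\begin{equation}\label{ebal}
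\mathcal E(\mu(t))+\int_0^t\!\!\int\tau v\,d\mu\le\mathcal E(\mu(0))+\int_0^t\!\!\int fv\,d\mu .
\end{equation}
Equality holds if $c|F|^q-C\le\psi^*(F)\le C(1+|F|^q)$ for some $q>1$, or if $ce^{c|F|}-C\le\psi^*(F)\le Ce^{C|F|}$.
\item \textbf{Uniqueness:} Let $m$ be a locally Lipschitz function. Suppose that \eqref{limit1} has a bounded, compactly supported solution $\tilde\rho$ with initial value $\mu(0)$, and that $m(f+\sigma*\tilde\rho)$ is Lipschitz in $z$, uniformly in $t$. Then $\mu=\tilde\rho$.
\end{enumerate}
\end{theorem}

The limit may concentrate on curves, that is, on dislocation walls. On a wall $\tau$ is a principal value, and the stress of the nearest neighbours is as large as the macroscopic stress. Nevertheless the wall obeys the flow rule of a single dislocation.

\subsection{Discussion}
Both theorems rest on one observation. The force exerted by the dislocations within a distance $\delta$ has no resultant, by symmetry. It also does almost no work, because the energy stored on this scale is $O(\delta)$. As a result the averages of $F_i$ and of $F_i\dot x_i$ can be computed from macroscopic quantities, although the individual forces cannot.

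The difficulty is that on a singular limit the truncated stress need not converge strongly. We deal with this by testing the balances of force and work with nonlinear functions of the truncated stress itself. These test functions have Lipschitz constant of order $1/\delta$. They can be used because slip-plane confinement gives the matching bound $\mu_n(B_\delta)\le C\delta$ at all times.

\subsubsection{Conditions on the data}
Lemma~\ref{lem:sep} and (A1) apply, almost surely for large $n$, to independent initial positions with arbitrary signs, drawn from any compactly supported law whose vertical marginal has a bounded density. This follows from Chernoff's bound and the Borel--Cantelli lemma. They also apply to the classes $Y_n(\gamma,c)$ of \cite{MPS} with $\gamma<\frac12$, if the initial distances are at least a power of $1/n$. Apart from this mild separation, the horizontal positions are arbitrary.

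\subsubsection{Related work}
For one species and linear drag, convergence to regular solutions of singular mean-field equations is well developed \cite{Due,Ser,NS}. The recent method of Nguyen and Serfaty \cite{NS} covers very general kernels of Coulomb order. Convergence to weak solutions follows from the symmetrisation \eqref{sym} of Delort and Schochet \cite{Del,Sch}, which is also what gives the first equation in \eqref{relaxed}. These arguments use that the velocity is linear in the force.

For two signs, the known limits concern regularised interactions \cite{GMPS,HMP}, one space dimension \cite{MPP}, or systems with noise \cite{vMPS}. Dipoles were studied in \cite{CXZ}, and the counterexample of \cite{GMPS} corresponds to $\theta=0$ and $\kappa=0$. For the existence theory of \eqref{GB} see \cite{CEMR,LMX}. We know of no earlier description of all limits for two signs, nor of a limit with nonlinear $m$ for the singular two-dimensional system.

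Several ideas are borrowed. The use of $\mathcal R_n$ follows Sandier and Serfaty \cite{SS}, and Section~\ref{sec:cc} is in the spirit of compensated compactness \cite{Tar}. Lemma~\ref{lem:cotlar} plays the role of Cotlar's inequality for non-doubling measures \cite{NTV}. The uniqueness proof combines the modulated energy of \cite{Due,Ser} with a slip-plane-confined transport cost like that of \cite{MPS}.

\subsubsection{Extensions and open questions}
The flux law \eqref{theta} persists in the presence of creation and annihilation (Remark~\ref{rem:ann}). For two signs and nonlinear $m$ we obtain necessary conditions (Theorem~\ref{th:cc}), but no converse.

We do not determine which functions $\theta$ arise from exact solutions, nor which one is selected by random data. Pure dry friction is not covered, since $\psi$ is superlinear, and neither is multiple slip.

\subsection{Notation}
Constants $c,C>0$ never depend on $n$, $\delta$, $K$ or on test functions, while $C_\varphi$ may depend on $\varphi$. Further symbols are listed here.
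\begin{center}\small
\begin{tabular}{lll}
$\weakto$ & narrow convergence of measures &\\
$\mu^a$, $\mu^s$ & Lebesgue decomposition of $\mu$ in space-time &\\
$V_\delta$, $U_\delta$ & far and near parts of $V$ & Sec.~\ref{sec:split}\\
$u_i$, $G_i$, $e_i$ & far stress, near force, near energy & \eqref{uGe}\\
$\bar F$, $D$, $J$ & mean force, dissipation and strain rate & \eqref{FDJ}
\end{tabular}
\end{center}

\section{Definitions and preliminaries}

\subsection{The discrete evolution}

\begin{lemma}\label{lem:sep}
Assume that $|z_i(0)-z_j(0)|\ge n^{-A}$ for $i\ne j$. Assume also that any two dislocations either have the same sign and the same slip plane, or satisfy $|y_i-y_j|\ge n^{-A}$. Then \eqref{flow} has a solution on $[0,T]$, and for large $n$ every solution satisfies \textup{(A2)} with $A+3$ in place of $A$.
\end{lemma}

\begin{proof}
Let $x_1<\dots<x_N$, and let $g=x_{k+1}-x_k$ be the smallest gap. Since $\sum_{l<N}\frac1{l(l+1)}=1-\frac1N$,
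\begin{equation}\label{gap}
\sum_{j\ne k+1}\frac1{x_{k+1}-x_j}-\sum_{j\ne k}\frac1{x_k-x_j}=\frac2g-\sum_{j\ne k,k+1}\frac g{(x_k-x_j)(x_{k+1}-x_j)}\ge\frac2{Ng}.
\end{equation}
We apply this on one slip plane, where $\sigma(x,0)=1/x$. The load and the other planes contribute at most $B=\|f\|_\infty+n^A$ to each force, so $F_{k+1}-F_k\ge2/(n^2g)-2B$. As $m$ is monotone, the smallest gap cannot decrease while it is below $1/(n^2B)$. This gives (A2) and a bound on the forces.

Away from collisions the right-hand side of \eqref{flow} is upper semicontinuous with compact convex values. Hence local solutions exist \cite{AuC}, and by the bound on the forces they extend to $[0,T]$.
\end{proof}

\subsection{Near and far interactions}\label{sec:split}
Let $0\le\zeta\le1$ be smooth and radial, supported in $B_1$ and equal to $1$ on $B_{1/2}$. For $0<\delta\le1$ we set
\[
U_\delta(z)=(\zeta V)(z/\delta),\qquad V_\delta=V-U_\delta,\qquad\sigma_\delta=-\partial_xV_\delta .
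\]
Since $V(z/\delta)=V(z)+\log\delta$, the function $V_\delta$ is smooth, and constant near $0$. Moreover
\begin{equation}\label{kernel}
|\sigma_\delta|\le\frac C{\delta+|z|},\qquad|\nabla\sigma_\delta|\le\frac C{(\delta+|z|)^2},\qquad|\nabla U_\delta|\le\frac C{|z|}\mathbf 1_{B_\delta}.
\end{equation}

From now until the end of Section~\ref{sec:one} we fix an admissible sequence. For given $\delta$ and large $n$ we have, for all $t$, $z$ and $i$,
\begin{equation}\label{growth}
\mu_n(B_\delta(z))\le C\delta,\qquad\int\frac{d\mu_n(z')}{(\delta+|z-z'|)^2}\le\frac C\delta,\qquad\frac1n\sum_{j\ne i}|U_\delta(z_i-z_j)|\le C\delta .
\end{equation}
The first two bounds follow from (A1) by summing over horizontal strips of width $\delta$. For the third we use $|U_\delta|\le(1+\log(\delta/|z|))\mathbf 1_{B_\delta}$ and, by (A1) and (A2),
\[
\frac1n\sum_{j\ne i}\log_+\frac\delta{|z_i-z_j|}\le\int_{n^{-A}}^\delta\frac{2\Lambda\max(r,n^{-\omega})}r\,dr\le2\Lambda(\delta+An^{-\omega}\log n).
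\]

We now define
\begin{equation}\label{uGe}
u_i=(\sigma_\delta*\kappa_n)(z_i),\quad G_i=-\frac1n\sum_{j\ne i}s_is_j\partial_xU_\delta(z_i-z_j),\quad e_i=\frac1{2n}\sum_{j\ne i}s_is_jU_\delta(z_i-z_j).
\end{equation}
With $f_i=f(t,z_i)$ we have $F_i=s_i(f_i+u_i)+G_i$. By \eqref{kernel} and \eqref{growth},
\begin{equation}\label{ubounds}
|u_i-u_j|\le\frac C\delta|z_i-z_j|,\qquad\av{|\dot u|}\le\frac C\delta\av{|\dot x|},\qquad|e_i|\le C\delta .
\end{equation}

\begin{lemma}[Force and work of the near field]\label{lem:near}
Let $\phi_i$ and $L_i$ be numbers such that $|\phi_i-\phi_j|\le L_i|z_i-z_j|$ whenever $|z_i-z_j|\le\delta$. Then
\[
|\av{\phi G}|\le C\delta\av L,\qquad|\av{\phi G\dot x}+\av{\phi\dot e}|\le C\delta\av{L|\dot x|}.
\]
\end{lemma}

\begin{proof}
Let $k_{ij}=s_is_j\partial_xU_\delta(z_i-z_j)=-k_{ji}$. Exchanging $i$ and $j$ gives
\[
\av{\phi G}=-\frac1{2n^2}\sum_{i\ne j}(\phi_i-\phi_j)k_{ij},\qquad
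\av{\phi\dot e}=\frac1{2n^2}\sum_{i\ne j}(\phi_i+\phi_j)k_{ij}\dot x_i .
\]
The second identity implies $\av{\phi G\dot x}+\av{\phi\dot e}=-\frac1{2n^2}\sum_{i\ne j}(\phi_i-\phi_j)k_{ij}\dot x_i$. Finally, $\frac1n\sum_j|\phi_i-\phi_j||k_{ij}|\le CL_i\,\mu_n(B_\delta(z_i))\le C\delta L_i$.
\end{proof}

\subsection{Compactness}\label{sec:comp}
Lemma~\ref{lem:near} with $\phi_i=1$ and $\delta=1$ gives $\int_0^T\av{F\dot x}\,dt\le C+C\int_0^T\av{|\dot x|}\,dt$. By (A3) and the superlinearity of $\psi$,
\begin{equation}\label{apriori}
\int_0^T\av{\psi(\dot x)+\psi^*(F)}\,dt\le C .
\end{equation}
Hence the curves $\mu_n^\pm$ have bounded first moments and are equicontinuous in the bounded Lipschitz distance. Along a subsequence they converge to $\mu^\pm$, uniformly in $t$. The vertical marginal of $\mu(t)$ is constant in time and bounded by $\Lambda\,dy$, so $\mu(t)$ has no atoms. For each $\delta$,
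\[
\sigma_\delta*\kappa_n\to u_\delta:=\sigma_\delta*\kappa\qquad\text{uniformly on }[0,T]\times\R^2 .
\]

Both $\psi$ and $\psi^*$ are superlinear. By \eqref{apriori} and \cite[Theorem~2.34]{AFP} we may assume that the space-time measures $\dot x\,\mu_n^\pm$ and $F\mu_n^\pm$ converge narrowly to $v^\pm\mu^\pm$ and $F^\pm\mu^\pm$. Equation \eqref{cont} follows. With $p^\pm=(1\pm P)/2$ we set
\begin{equation}\label{FDJ}
\bar F=\sum_\pm p^\pm F^\pm,\qquad D=\sum_\pm p^\pm\big(\psi(v^\pm)+\psi^*(F^\pm)\big),\qquad J=p^+v^+-p^-v^- .
\end{equation}
These functions are in $L^1(\mu)$. The same theorem gives
\begin{equation}\label{lsc}
\int\phi D\,d\mu\le\liminf_{n\to\infty}\int_0^T\av{\phi(t,z)\,(\psi(\dot x)+\psi^*(F))}\,dt\qquad\text{for }0\le\phi\in C_c((0,T)\times\R^2).
\end{equation}

\section{Balance of force and work in the limit}\label{sec:cc}

In this section we prove the following result, for arbitrary signs and arbitrary $m$, and deduce the first part of Theorem~\ref{th:two}.

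\begin{theorem}\label{th:cc}
Every limit of an admissible sequence satisfies
\begin{itemize}
\item[(i)] $\bar F\mu=[\tau\kappa]$;
\item[(ii)] $\bar F=P\tau$ and $D\le\tau J$, $\mu^a$-a.e.;
\item[(iii)] $(1-P^2)(v^+-v^-)=0$, $\mu^s$-a.e.
\end{itemize}
\end{theorem}

For $K\in\mathbb N$ let $\chi_K(u)=(1-|u|/K)_+$. We choose a sequence $\delta\to0$ along which, for every $K$, the functions $\chi_K(u_\delta)$ and $u_\delta\chi_K(u_\delta)$ converge weakly$*$ in $L^\infty(\mu)$. We call the limits $\bar\chi_K$ and $\bar u_K$.

\begin{lemma}\label{lem:ren}
For every $K$,
\[
\big\|\bar\chi_K(\bar F-Pf)-\bar u_KP\big\|_{L^1(\mu)}\le\frac CK,\qquad
\big\|\big(\bar\chi_K(D-Jf)-\bar u_KJ\big)_+\big\|_{L^1(\mu)}\le\frac CK .
\]
\end{lemma}

\begin{proof}
Let $\varphi\in C_c^1((0,T)\times\R^2)$ with $|\varphi|\le1$, and put $\phi_i=\varphi(t,z_i)\chi_K(u_i)$. By \eqref{ubounds}, Lemma~\ref{lem:near} applies with $L_i=C/(K\delta)+C_\varphi$, and
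\[
\av{|\dot\phi|}\le\Big(\frac C{K\delta}+C_\varphi\Big)\big(1+\av{|\dot x|}\big).
\]
We integrate $\av{\phi\dot e}$ by parts in time, and use $|e_i|\le C\delta$ and \eqref{apriori}. This gives
\begin{equation}\label{key}
\Big|\int_0^T\av{\phi G}\,dt\Big|+\Big|\int_0^T\av{\phi G\dot x}\,dt\Big|\le\frac CK+C_\varphi\delta .
\end{equation}
Since $G_i=F_i-s_i(f_i+u_i)$, letting $n\to\infty$ in the first term yields
\[
\Big|\int\varphi\chi_K(u_\delta)\big(\bar F-P(f+u_\delta)\big)\,d\mu\Big|\le\frac CK+C_\varphi\delta .
\]
If $\varphi\ge0$, then $0\le\phi_i\le1$ and therefore
\[
\int_0^T\av{\phi\,(\psi(\dot x)+\psi^*(F))}\,dt\le\mathcal R_n+\int_0^T\av{\phi\,s(f+u)\dot x}\,dt+\int_0^T\av{\phi G\dot x}\,dt .
\]
By \eqref{lsc}, \eqref{key} and the uniform convergence of $\sigma_\delta*\kappa_n$ we obtain
\[
\int\varphi\chi_K(u_\delta)\big(D-J(f+u_\delta)\big)\,d\mu\le\frac CK+C_\varphi\delta .
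\]
We conclude by letting $\delta\to0$ and then taking the supremum over $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cc}]
(i) Lemma~\ref{lem:near} with $\phi_i=\varphi(t,z_i)$ gives
\begin{equation}\label{force}
\int\varphi\bar F\,d\mu=\lim_{\delta\to0}\int\varphi\,(f+u_\delta)\,d\kappa .
\end{equation}
As $\sigma_\delta$ is odd, the integral on the right equals \eqref{sym} with $\sigma_\delta$ in place of $\sigma$. The integrand is bounded by $C_\varphi$ and $\kappa(t)$ has no atoms, so the claim follows by dominated convergence.

(ii) Since $\|\sigma_\delta-\sigma\|_{L^1}\le C\delta$, the functions $u_\delta$ converge to $u:=\sigma*\kappa$ in Lebesgue measure, and hence in measure with respect to $\mu^a$. Therefore $\bar\chi_K=\chi_K(u)$ and $\bar u_K=u\chi_K(u)$, $\mu^a$-a.e. Along $K=2^k$ the two functions in Lemma~\ref{lem:ren} tend to zero $\mu$-a.e., which proves (ii).

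(iii) We disintegrate $\mu^\pm=\mu^\pm_y\,dy$, where $\mu_y^\pm$ are measures in $(t,x)$, and set $\mu_y=\mu_y^++\mu_y^-$. For a.e.\ $y$ these measures solve \eqref{cont}. Hence $(\mu_y^\pm,v^\pm\mu_y^\pm)=(\partial_x\gamma^\pm,-\partial_t\gamma^\pm)$ for some $\gamma^\pm\in BV_{\rm loc}((0,T)\times\R)$.

By Alberti's theorem \cite{Alb}, the singular part of the derivative of a vector-valued $BV$ function has rank one almost everywhere. The derivative of $(\gamma^+,\gamma^-)$ has the rows $p^\pm(-v^\pm,1)\mu_y$. Thus $p^+p^-(v^+-v^-)=0$ on the singular part of $\mu_y$. Now $\mu^s$ is carried by a Lebesgue-null set, and almost every section of this set is null. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:two}, part \textup{(1)}]
For linear drag (A3) implies $F^\pm=v^\pm$. In view of (i) and (iii) it only remains to prove \eqref{theta}. By (ii), $p^+v^++p^-v^-=P\tau$ on the absolutely continuous part. If $|P|=1$ this is \eqref{theta}. Otherwise we can write $v^\pm=P\tau+(\pm1-P)w$ for some $w$, and then
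\[
D=P^2\tau^2+(1-P^2)w^2,\qquad \tau J=P^2\tau^2+(1-P^2)\tau w .
\]
So $D\le\tau J$ means $w^2\le\tau w$, that is, $w=\theta\tau$ with $0\le\theta\le1$.
\end{proof}

\begin{remark}[Creation and annihilation]\label{rem:ann}
Suppose that each of the $n$ dislocations is only present during a time interval, with all sums restricted to those present. Suppose that they start in $B_A$, and that at times in $(0,T)$ they appear and disappear in pairs of opposite sign at mutual distance at most $r_n\to0$. Then (i) and (ii), and hence \eqref{theta} for linear drag, still hold for the space-time limits of $\mu_n^\pm$, whatever the rule for these events.

Indeed, there are at most $n$ events. At each of them $\kappa_n$ jumps by at most $r_n/n$ in the bounded Lipschitz distance, so $\kappa_n(t)$ still converges uniformly in $t$. By \eqref{growth}, $\av{\phi e}$ jumps by at most $C\delta/n+Cr_n/(n\delta)$. Hence \eqref{apriori} and \eqref{key} remain valid for large $n$, and the proofs are unchanged. The equations \eqref{cont} acquire a common source term.
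\end{remark}

\section{The limit for one sign}\label{sec:one}

In this section we prove Theorem~\ref{th:one}. Now $P=1$ and $\kappa=\mu$, and we write $v=v^+$. We first show that the forces control the truncated stress.

\begin{lemma}\label{lem:cotlar}
There is $C_0$ with the following property. Let $\Phi$ be convex with locally Lipschitz derivative, and let $\Phi^\sharp(a)$ be the Lipschitz constant of $\Phi'$ on $[a-C_0,a+C_0]$. Then, for given $\delta$ and large $n$,
\[
\av{\Phi(u)}\le\av{\Phi(F-f)}+C_0\av{\Phi^\sharp(u)}\qquad\text{for all }t.
\]
\end{lemma}

\begin{proof}
Since $F_i-f_i=u_i+G_i$, convexity gives $\Phi(u_i)\le\Phi(F_i-f_i)-\Phi'(u_i)G_i$. By \eqref{ubounds}, Lemma~\ref{lem:near} applies to $\phi_i=\Phi'(u_i)$ with $L_i=C\Phi^\sharp(u_i)/\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:one}]
\step{Step 1. The flow rule.}
Let $\Phi(a)=\min_b\{\psi^*(b)+\frac12(a-b)^2\}$. This function is convex and superlinear, with $\Phi^\sharp\le1$ and $\Phi(F-f)\le\psi^*(F)+\frac12f^2$. Lemma~\ref{lem:cotlar} and \eqref{apriori} give, as $n\to\infty$,
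\begin{equation}\label{Phi}
\sup_\delta\int\Phi(u_\delta)\,d\mu<\infty .
\end{equation}
So the family $(u_\delta)$ is equi-integrable. By \eqref{force}, $f+u_\delta$ converges weakly in $L^1(\mu)$ to $\tau:=\bar F$. Equi-integrability also implies $\bar\chi_K\to1$ and $\bar u_K\to\tau-f$ in $L^1(\mu)$ as $K\to\infty$.

Passing to a.e.\ convergent subsequences in Lemma~\ref{lem:ren} we find
\[
D=\psi(v)+\psi^*(\tau)\le\tau v\qquad\mu\text{-a.e.}
\]
By Young's inequality this is an equality, and $v\in m(\tau)$.

\step{Step 2. The energy.}
Let $\mathcal E_n=\frac1{2n^2}\sum_{i\ne j}V(z_i-z_j)$. Then $\dot{\mathcal E}_n=-\av{(F-f)\dot x}$, so that
\[
\mathcal E_n(t)+\int_0^t\av{\psi(\dot x)+\psi^*(F)}\le\mathcal E_n(0)+\int_0^t\av{f\dot x}+\mathcal R_n .
\]
The part $U_\delta$ of the potential contributes $O(\delta)$ to both $\mathcal E_n$ and $\mathcal E$, while $V_\delta$ is continuous with logarithmic growth. Hence $\mathcal E_n(t)\to\mathcal E(\mu(t))$, and \eqref{ebal} follows from \eqref{lsc} and $D=\tau v$.

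For the equality we take $\Phi(a)=(1+a^2)^{q/2}$ in the first case, and $\Phi(a)=\cosh(\e a)$ with small $\e$ in the second. In both cases $C_0\Phi^\sharp\le\frac12\Phi+C$ and $\Phi(F-f)\le C(1+\psi^*(F))$, so \eqref{Phi} holds for this $\Phi$. Since $\psi(v)\in L^1(\mu)$, we have $v\in L^{q'}(\mu)$ in the first case and $v\in L\log L(\mu)$ in the second. Thus the products $u_\delta v$ are equi-integrable, and we can let $\delta\to0$ in the identity
\[
\Big[\frac12\iint V_\delta\,d\mu\,d\mu\Big]_0^t=-\int_0^t\!\!\int u_\delta v\,d\mu .
\]

\step{Step 3. Modulated energy.}
We turn to part (3). Let $\tilde\tau=f+\sigma*\tilde\rho$ and $\tilde v=m(\tilde\tau)$, and define
\[
\nu=\mu-\tilde\rho,\qquad H=\frac12\iint V\,d\nu\,d\nu,\qquad\mathcal D=\int(\tau-\tilde\tau)(v-\tilde v)\,d\mu(t)\ge0 .
\]
We expand $H$ into three terms. For the term quadratic in $\mu$ we use \eqref{ebal}. For the other two we differentiate with $V_\delta$ in place of $V$ and let $\delta\to0$. This is possible because $\sigma_\delta*\tilde\rho$ converges uniformly, and $\sigma_\delta*\mu-\sigma*\mu\to0$ in $L^1(dz)$. We obtain
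\[
H(t)\le-\int_0^t\!\!\int(\tau-\tilde\tau)v\,d\mu+\int_0^t\!\!\int\tilde v\,(\sigma*\nu)\,\tilde\rho\,dz .
\]
By Step 1, the difference $\int_0^t\!\int(\tau-\tilde\tau)\tilde v\,d\mu-\int_0^t\!\int\tilde v(\sigma*\nu)\tilde\rho\,dz$ is the limit of $\int_0^t\!\int\tilde v(\sigma_\delta*\nu)\,d\nu$. Symmetrising, we find
\begin{equation}\label{mod}
H(t)+\int_0^t\mathcal D\le-\int_0^t\mathcal B,\qquad\mathcal B=\frac12\iint(\tilde v(z)-\tilde v(z'))\sigma(z-z')\,d\nu\,d\nu .
\end{equation}

The measures $\mu(t)$ and $\tilde\rho(t)$ have the same vertical marginal. Let $\Gamma(\cdot,y)$ and $\tilde\Gamma(\cdot,y)$ be the distribution functions of their horizontal slices. Then $\nu=\partial_xg$ with $g=\Gamma-\tilde\Gamma\in L^1\cap L^\infty$. We claim that
\begin{equation}\label{cald}
H\ge0,\qquad|\mathcal B|\le C\|g\|_{L^2}^2 .
\end{equation}
Cutting off $g$ in $x$ and mollifying produces measures $\partial_xg_k\weakto\nu$ whose total variations have bounded first moments and bounded vertical marginals. Both $H$ and $\mathcal B$ converge along this sequence, so we may assume that $g\in C_c^\infty$.

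Then $\sigma*\nu=Rg$, where $R$ is the multiplier with symbol $4\pi\xi_1^2\xi_2^2/|\xi|^4\ge0$; see \cite{MRS} for the Fourier transform of $V$. Hence $H=\frac12\int gRg\ge0$. Since $\partial_xR$ is skew-adjoint,
\[
\mathcal B=\int\tilde v\,\partial_xg\,Rg=-\int\partial_x\tilde v\;gRg-\frac12\int g\,[\tilde v,\partial_xR]g .
\]
By Calder\'on's theorem \cite{Cal}, the commutator of a Lipschitz function with a multiplier whose symbol is homogeneous of degree one and smooth away from $0$ is bounded on $L^2$. This proves \eqref{cald}.

\step{Step 4. Transport along the slip planes.}
By the superposition principle \cite{AC}, $\mu(t)$ is the law of $(X(t),y)$ for a random curve with $\dot X=v(t,X,y)$. Let $\tilde X$ be the trajectory of $\tilde v$ with the same initial point, so that $(\tilde X(t),y)$ has law $\tilde\rho(t)$. We set
\[
W(t)=\E\,\mathfrak c(X(t)-\tilde X(t)),\qquad\mathfrak c(a)=\sqrt{1+a^2}-1 .
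\]
The cost $\mathfrak c$ is convex and comparable with $\min(a^2,|a|)$.

Fix $y$, and let $\Xi$ and $\tilde\Xi$ be the generalised inverses of $\Gamma$ and $\tilde\Gamma$. Integrating over the region between the two graphs gives
\[
\int g^2\,dx=2\int\Big|\int_{\tilde\Xi(r)}^{\Xi(r)}|r-\tilde\Gamma(x)|\,dx\Big|\,dr\le C\int\mathfrak c\big(\Xi(r)-\tilde\Xi(r)\big)\,dr,
\]
because $|r-\tilde\Gamma(x)|\le\min(\Lambda,\|\tilde\rho\|_\infty|x-\tilde\Xi(r)|)$. The monotone coupling is optimal for a convex cost. Integrating in $y$ we therefore get $\|g\|_{L^2}^2\le CW$, and by \eqref{mod} and \eqref{cald}
\[
\int_0^t\mathcal D\le C\int_0^tW .
\]

If $|\tau-\tilde\tau|\le1$, then $|v-\tilde v|\le C|\tau-\tilde\tau|$, since $\tilde\tau$ is bounded and $m$ is locally Lipschitz. Otherwise $(\tau-\tilde\tau)(v-\tilde v)\ge|v-\tilde v|$. In both cases $\mathfrak c(v-\tilde v)\le C(\tau-\tilde\tau)(v-\tilde v)$. Using $|\mathfrak c'(a)b|\le C(\mathfrak c(a)+\mathfrak c(b))$ we conclude that
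\[
\dot W\le\E\Big[|\mathfrak c'(X-\tilde X)|\big(|v-\tilde v|(t,X,y)+C|X-\tilde X|\big)\Big]\le C(W+\mathcal D).
\]
Thus $W(t)\le C\int_0^tW$, and $W=0$ by Gronwall's lemma.
\end{proof}

\section{Construction of the recovery sequence}\label{sec:rec}

In this section we prove part (2) of Theorem~\ref{th:two}. The dislocations alternate rapidly between a bound phase, in which they travel in clusters with velocity $P\tau$, and a free phase, in which they travel with velocity $\pm\tau$. Their slip planes are grouped so tightly that a cluster can carry any internal force.

\begin{proof}[Proof of Theorem~\ref{th:two}, part \textup{(2)}]
Fix $p\ge2$ and $\e\in(0,1)$. We construct systems with $n$ as large as we like such that $\int_0^T\av{|\dot x-F|^p}\le C\e^p$, and such that $\mu_n^\pm(t)$ is within $\e$ of $\mu^\pm(t)$ in the bounded Lipschitz distance for all $t$. They satisfy (A1) and (A2) with constants independent of $p$ and $\e$. A diagonal argument then gives the result. In this proof $C$ may depend on $p$ and $\mu^\pm$, but not on $\e$.

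As $\kappa$ is bounded, $\tau$ is the uniform limit of $f+u_\delta$, so it is bounded and continuous. Let $\tau_*=\|\tau\|_\infty$ and $w=P\tau$. By the superposition principle there is a random triple $(s,y,X)$ with $\dot X=v^s(t,X,y)$ such that $(X(t),y)$ has distribution $\mu^\pm(t)$ on $\{s=\pm1\}$. The paths $X$ are $\tau_*$-Lipschitz and stay in a compact set.

\step{Step 1. Continuous coefficients.}
There are continuous functions $\hat\theta$ with values in $[\e^p,1]$ and $\hat w$ with values in $[-\tau_*,\tau_*]$ such that the remainders $r^\pm=v^\pm-(1-\hat\theta)\hat w\mp\hat\theta\tau$ satisfy
\begin{equation}\label{approx}
\sum_\pm\int\hat\theta^{1-p}|r^\pm|^p\,d\mu^\pm\le C\e^p,\qquad\int|\hat w-w|^p\,d\mu\le\e^p .
\end{equation}
Indeed, consider first the measurable pair $(\max(\theta,\e^p),w)$. By \eqref{theta} its remainders vanish where $\theta\ge\e^p$, and are at most $2\tau_*\e^p$ elsewhere, so \eqref{approx} holds for this pair. We then approximate it a.e.\ by continuous functions.

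\step{Step 2. Polygonal paths.}
Let $\Delta>0$ be small, and let $t_k=t_0+k\Delta$, $0\le k\le k_*$, be the points of a grid of step $\Delta$ in $(0,T)$. By averaging we can choose $t_0\in(0,\Delta)$ such that
\begin{equation}\label{grid}
\Delta\sum_k\int|\hat w-w|^p\,d\mu(t_k)\le\e^p .
\end{equation}
For a triple $(s,y,X)$ let $\bar y=\Delta\lfloor y/\Delta\rfloor$ and $X_k=\Delta^2\lfloor X(t_k)/\Delta^2\rfloor$. We call $(X_k,\bar y)$ its $k$-th \emph{cell}. Let $\theta_k$, $w_k$, $\tau_k$ be the values of $\hat\theta$, $\hat w$, $\tau$ at $(t_k,X_k,\bar y)$, and let $P_k=\E[s\,|\,X_k,\bar y]$.

We define a continuous path $Y$ with $Y(t_k)=X_k$, and a \emph{binding force} $b$, as follows:
\begin{itemize}
\item on $[t_k,t_{k+1}-\theta_k\Delta]$ (bound phase), $\dot Y=w_k$ and $b=(P_k-s)\tau_k$;
\item on $[t_{k+1}-\theta_k\Delta,t_{k+1}]$ (free phase), $Y$ is affine and $b=0$;
\item before $t_0$ and after $t_{k_*}$, $Y$ is constant and $b=0$.
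\end{itemize}
Then $|Y-X|\le C\Delta$, with $C$ depending only on $\tau_*$. With errors that are uniform as $\Delta\to0$ we have
\begin{align*}
\dot Y-s\tau_k-b&=\E\big[(\hat w-w)(t_k,X(t_k),y)\,\big|\,X_k,\bar y\big]+o(1)&&\text{in the bound phase},\\
\dot Y-s\tau_k-b&=\frac1{\theta_k\Delta}\int_{t_k}^{t_{k+1}}r^s(t,X,y)\,dt+o(1)&&\text{in the free phase}.
\end{align*}
The first line uses that $P(t_k,X(t_k),y)$ is the conditional mean of $s$ given the position. The second uses $X(t_{k+1})-X(t_k)=\int v^s\,dt$. By Jensen's inequality, \eqref{approx} and \eqref{grid},
\[
\E\int_0^T|\dot Y-s\tau(t,Y,\bar y)-b|^p\,dt\le C\e^p\qquad\text{for small }\Delta.
\]

The pair $(Y,b)$ depends only on the \emph{type} $(s,\bar y,X_0,\dots,X_{k_*})$, and there are finitely many types. We replace their probabilities by multiples of $1/N$ that sum to one, with relative errors at most $\Delta$. We recompute $P_k$ with these weights, which changes it by $O(\Delta)$. Listing the types with multiplicity as $\alpha=1,\dots,N$, we obtain
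\begin{equation}\label{walls}
\frac1N\sum_\alpha\int_0^T|\dot Y_\alpha-s_\alpha\tau(t,Y_\alpha,\bar y_\alpha)-b_\alpha|^p\,dt\le C\e^p .
\end{equation}

A \emph{cluster} at time $t$ is the set of all $\alpha$ with a given value of $(Y_\alpha(t),\bar y_\alpha)$. The members of a cell stay together during its bound phase, and their binding forces sum to zero. Hence the $b_\alpha(t)$ sum to zero over every cluster, for a.e.\ $t$.

\step{Step 3. The dislocations.}
We split $[0,T]$ into finitely many intervals $I$, in whose interiors every $Y_\alpha$ is affine, every $b_\alpha$ is constant, and the clusters do not change. Let $\eta_\alpha$ and $\mathsf L_S$ be as in Lemma~\ref{lem:matrix}.

For each $I$ and each cluster $S$ we solve $-\mathsf L_Sc=(b_\alpha)_{\alpha\in S}$. On $I$ we put $\xi_\alpha(t)=\zeta_I(t)c_\alpha$, where $\zeta_I\in C_c^1(I;[0,1])$. We choose these cutoffs so that they equal $1$ outside a set of times of total length $\e^p$.

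For large $M$ let $n=NM$, $d=\Delta/M$ and $h=1/(n\log n)$. We place dislocations of sign $s_\alpha$ at
\[
z_{\alpha,l}(t)=\big(Y_\alpha(t)+nh^2\xi_\alpha(t),\ \bar y_\alpha+ld+h\eta_\alpha\big),\qquad l=0,\dots,M-1 .
\]
Those with a given $\alpha$ form a vertical \emph{wall}. Those with given $\bar y_\alpha$ and $l$ form a \emph{row}.

Each row has at most $CN\Delta$ members, and the rows are spaced by $d=N\Delta/n\gg h$. So for large $M$, (A1) holds with $\omega=\frac12$ and $\Lambda$ depending only on $\mu$, and all heights differ by at least $n^{-2}$. Every dislocation of a wall lies within $C\Delta$ of $(X(t),y)$, for every triple of its type. In particular $\mu_n^\pm(t)$ is within $C\Delta$ of $\mu^\pm(t)$.

\step{Step 4. Stress from the other rows.}
Fix $t$ and a dislocation, with position $z$. We call a wall \emph{near} if its distance from $z$ is at most $C_1\Delta$, for a large constant $C_1$. Since $\mu(t)$ has a bounded density, there are at most $CN\Delta^2$ near walls.

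We have $\sigma=\partial_y(xy/|z|^2)$, so the integrals of $\sigma$ over vertical segments are bounded by $1$. Also, the supremum and the variation of $\sigma(x,\cdot)$ on $\{|y|\ge d/2\}$ are at most $C/d$. Comparing sums with integrals, we see that the dislocations of one wall outside the row of $z$ produce a stress at most $C/(nd)=C/(N\Delta)$. So the near walls contribute $O(\Delta)$. The corresponding part of $\sigma*\kappa(z)$ is $O(\Delta)$ as well.

The contribution of the remaining walls differs from the remaining part of $\sigma*\kappa(z)$ by at most
\[
C\Delta\int\Big(\frac1{(\Delta+|z-z'|)^2}+\frac1{|z-z'|}\Big)\,d\mu(t)(z')+\frac C{M\Delta}\le C\Delta|\log\Delta|
\]
for large $M$. The three terms account for the displacement of the points, the change of weights, and the omitted row. Hence the load and the other rows together exert the force $s_\alpha\tau(t,z)+O(\Delta|\log\Delta|)$.

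\step{Step 5. Forces within a row.}
Let $M\to\infty$, and consider two members $\alpha\ne\beta$ of a row during an interval $I$. If they belong to the same cluster, then, since $nh\to0$,
\[
\frac1n\sigma(z_{\alpha,l}-z_{\beta,l})=\frac1{nh}\sigma\big(nh(\xi_\alpha-\xi_\beta),\eta_\alpha-\eta_\beta\big)\to-\frac{\xi_\alpha-\xi_\beta}{(\eta_\alpha-\eta_\beta)^2}\qquad\text{uniformly on }I.
\]
If they do not, then $Y_\alpha-Y_\beta$ is affine without zeros inside $I$. In that case $\frac1n\sigma(z_{\alpha,l}-z_{\beta,l})$ is $O(n^{-1/2})$ at times further than $n^{-1/2}$ from $\partial I$, and it is $O(1/(nh))=O(\log n)$ at all times. So it tends to zero in $L^p(I)$.

Therefore the force from within the row converges in $L^p(I)$ to $\zeta_Ib_\alpha$. Moreover $|b_\alpha|\le2\tau_*$, and $\dot x_{\alpha,l}\to\dot Y_\alpha$ uniformly. Together with Step 4, \eqref{walls} and the uniform continuity of $\tau$, this gives $\int_0^T\av{|\dot x-F|^p}\le C\e^p$, if first $\Delta$ is chosen small and then $M$ large.
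\end{proof}

\section{Exact solutions with prescribed mobile density}

In this section we prove the last part of Theorem~\ref{th:two}. We use permanent clusters, which we call molecules. They may be unstable, so their initial shapes are selected by Wa\.zewski's retraction argument \cite{Waz}.

\begin{proof}[Proof of Theorem~\ref{th:two}, part \textup{(3)}]
Choose $q$ such that $q(1+P_0)/2$ is an integer. A molecule consists of $q$ dislocations with mean sign $a\in\{1,-1,P_0\}$. The three kinds occur with frequencies
\[
\pi_{\pm1}=\theta_0\frac{1\pm P_0}2,\qquad\pi_{P_0}=1-\theta_0 .
\]
We set $\kappa(t)=\sum_a\pi_aa\mathbf 1_{[at,1+at]\times[0,1]}$ and $f=1-\sigma*\kappa$. This load is bounded and continuous, and $\frac12$-H\"older in $z$.

Let $(a_l)$ be a periodic sequence with frequencies $\pi_a$, and let $n=qM^2$ and $h=M^{-20}$. For $1\le l\le M$ we place $M$ molecules of kind $a_l$ in a row at height $l/M$. The members of molecule $(k,l)$ are at
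\[
(X_{kl}+\xi_\alpha,\ l/M+h\eta_\alpha),\qquad\textstyle\sum_\alpha\xi_\alpha=0,
\]
with $\eta$ from Lemma~\ref{lem:matrix} and $X_{kl}(0)=k/M$. Conditions (A1) and (A2) hold for large $M$. We take $T\le\frac14$.

\step{Step 1. The molecules stay intact.}
Let $Z=(X_{kl},l/M)$ denote the centres. Suppose that $|\xi|\le h$ for all molecules, and that the gaps between the centres in each row exceed $M^{-5}$. The internal forces of a molecule sum to zero, and by Taylor expansion
\begin{align}
\dot X_{kl}&=a_l\Big(f(t,Z)+\frac1{M^2}\sum_{Z'\ne Z}a_{l'}\sigma(Z-Z')\Big)+O(M^{-10}),\label{centres}\\
\dot\xi&=-\frac1{nh^2}\big(\mathsf L\xi+O(|\xi|^2/h)\big)+O(M^5).\label{shape}
\end{align}
Here $\mathsf L$ is the symmetric matrix of Lemma~\ref{lem:matrix} for the molecule.

By \eqref{gap}, the smallest gap $g$ in a row satisfies $\dot g\ge2a_l^2/(M^3g)-CM$. If $a_l=0$, it satisfies $\dot g\ge-CM^{-10}$. In either case the gaps remain larger than $M^{-5}$.

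We split $\xi=\xi^s+\xi^u$ along the positive and negative eigenspaces of $\mathsf L$, and put $R=nh^2M^6\ll h$. Consider the block in which $|\xi^s|\le R$ and $|\xi^u|\le R$ for every molecule. In this block \eqref{shape} shows that $|\xi^s|$ has negative derivative when $|\xi^s|=R$, and that $|\xi^u|$ has positive derivative when $|\xi^u|=R$.

We start with all $\xi^s=0$, and let the components $\xi^u$ range over the product $\mathcal Q$ of the closed balls of radius $R$. A solution can leave the block only when these components reach $\partial\mathcal Q$, and the first such time depends continuously on the initial point. If every solution reached $\partial\mathcal Q$ by time $T$, we would obtain a continuous retraction of $\mathcal Q$ onto $\partial\mathcal Q$, which is impossible. So some solution stays in the block on $[0,T]$.

\step{Step 2. The motion of the centres.}
For this solution let $\bar X_{kl}=k/M+a_lt$ and $r(t)=\max|X_{kl}-\bar X_{kl}|$. We assume $r\le1$, and consider a molecule with $X_{kl}-\bar X_{kl}=r$.

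The function $1/x$ decreases on each half-line. So the contribution of its own row to \eqref{centres} is at most
\[
\frac{a_l^2}{M^2}\sum_{k'\ne k}\frac1{\bar X_{kl}-\bar X_{k'l}}\le\frac{C\log M}M .
\]
In any other row $l'$, the distribution function of $\frac1M\sum_{k'}\delta_{X_{k'l'}}$ is within $r+1/M$ of that of the uniform measure on $[a_{l'}t,1+a_{l'}t]$. The variation of $\sigma(\cdot,y)$ is $C/|y|$. Hence we can replace all other rows by these uniform measures, with total error $C(r+1/M)\log M$.

Such a uniform measure, at vertical distance $y$, produces the stress
\[
V(X_{kl}-1-a_{l'}t,y)-V(X_{kl}-a_{l'}t,y).
\]
This is $O(1+|\log|y||)$, with $y$-derivative $O(1/|y|)$. So the sum over $l'\ne l$ is a Riemann sum for $\sigma*\kappa(Z)$, with error $O(\log M/M)$.

As $f+\sigma*\kappa=1$, we get $\dot X_{kl}\le a_l+C(r+1/M)\log M$. The case $X_{kl}-\bar X_{kl}=-r$ is symmetric. Therefore $r(t)\le M^{Ct-1}$, which tends to zero on $[0,T]$ if $T<1/C$.

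\step{Step 3. The limit.}
In the limit, the molecules of kind $a$ fill $[at,1+at]\times[0,1]$ with density $\pi_a$ and move with velocity $a$. In the region $t<x<1-t$, $0<y<1$ we therefore have $\rho=1$, $\tau=1$, $P=\sum_a\pi_aa=P_0$, and
\[
\rho_m=\sum_a\pi_aa^2=\theta_0+(1-\theta_0)P_0^2 .
\]
Hence $\theta=\theta_0$ there.
\end{proof}

\section{Appendix}

Here we prove the algebraic fact used in the two constructions.

\begin{lemma}\label{lem:matrix}
Given signs $s_1,\dots,s_N$, there are distinct reals $\eta_1,\dots,\eta_N$ such that, for every non-empty $S\subset\{1,\dots,N\}$, the symmetric map
\[
(\mathsf L_Sc)_\alpha=\sum_{\beta\in S\setminus\{\alpha\}}s_\alpha s_\beta\frac{c_\alpha-c_\beta}{(\eta_\alpha-\eta_\beta)^2}
\]
is invertible on $\{c\in\R^S:\sum_\alpha c_\alpha=0\}$.
\end{lemma}

\begin{proof}
We need the quadratic form of $\mathsf L_S$ to be non-degenerate on $\R^S$ modulo constants. Its determinant is a rational function of $\eta$, so it suffices to show, for each $S$, that this function is not identically zero. We use induction on $\#S$, the case $\#S=1$ being trivial.

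If $\#S\ge2$, there is $\alpha\in S$ with $Q:=\sum_{\beta\in S\setminus\{\alpha\}}s_\beta\ne0$. Choose the other $\eta_\beta$ by the induction hypothesis, and normalise the $c_\beta$, $\beta\ne\alpha$, to have zero sum. Substitute $c_\alpha=\eta_\alpha\tilde c$. As $\eta_\alpha\to\infty$, the form converges to the form of $\mathsf L_{S\setminus\{\alpha\}}$ plus $s_\alpha Q\tilde c^2$, which is non-degenerate.
\end{proof}

\end{document}
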